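\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gleason parts and point derivations]{Gleason parts and point derivations\\ via a single root extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Izzo showed that, for a uniform algebra, neither a nonzero point derivation nor a nontrivial Gleason part forces the presence of the other. We give a short proof of their theorems, in their strongest form, using one root extension and no iteration. Both examples are obtained on metrizable spaces, which answers a question left open in their paper.
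\end{abstract}

\maketitle

\section{Introduction}

A \emph{uniform algebra} on a compact Hausdorff space $X$ is a uniformly closed algebra of continuous complex functions on $X$ that contains $1$ and separates points. An analytic disc in its maximal ideal space gives rise both to nonzero point derivations and to a nontrivial Gleason part, and each of these is often regarded as a trace of analytic structure. Ghosh and Izzo \cite{GI} proved that either trace can occur without the other. Our purpose is to give a simpler proof, in the following form.

\begin{theorem}\label{d1}
Some uniform algebra on a compact metrizable space carries a nonzero bounded point derivation although all of its Gleason parts are trivial.
\end{theorem}

\begin{theorem}\label{p1}
Some uniform algebra on a compact metrizable space has a nontrivial Gleason part although all of its point derivations, bounded or not, are zero.
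\end{theorem}

Theorem~\ref{d1} is \cite[Theorem~1.1]{GI}. Without the word ``metrizable'', Theorem~\ref{p1} is \cite[Theorem~1.2]{GI}, where it is credited to Dales and Feinstein. It is recorded there as open whether a metrizable example exists, and even whether a uniform algebra on a metrizable space can have a nonpeak point with no nonzero point derivation. Theorem~\ref{p1} answers both questions; we know of no earlier answer. Among older results, Sidney \cite{Sidney} found a nonzero bounded point derivation at a one-point part, and Wermer \cite{W} found an algebra with a nontrivial part and no nonzero \emph{bounded} point derivation.

As in \cite{GI}, the examples have further properties.

\begin{theorem}\label{d2}
There are a compact metrizable space $X$, a point $p\in X$, and a normal uniform algebra $B$ on $X$ with bounded relative units at all points other than $p$ and with a nondegenerate bounded point derivation of infinite order at $p$.
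\end{theorem}

\begin{theorem}\label{p2}
Let $n\geq 2$. There are a compact metrizable space $X$ and a strongly regular uniform algebra $B$ on $X$ such that some $n$-point set $P$ is a Gleason part, $B$ has bounded relative units at all points outside $P$, and every point derivation on $B$, bounded or not, is zero.
\end{theorem}

Theorem~\ref{d2} is \cite[Theorem~1.3]{GI}, and Theorem~\ref{p2} contains both \cite[Theorem~1.4]{GI} and \cite[Theorem~1.5]{GI}.

The proofs in \cite{GI} iterate Cole's square root extension \cite{Cole}, countably often for the first example and up to the first uncountable ordinal for the second. They rely on theorems about the maximal ideal spaces and the normality of such systems of extensions. Izzo \cite{Izzo} later placed the lifting of the derivation within a general theory of lifting ideals through these systems. We instead extend only once, adjoining one root of high order to each of countably many cutoff functions. Three observations replace the iteration.
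\begin{enumerate}
\item[(a)] After this one step there are already bounded relative units away from the exceptional points. Normality, and with it the maximal ideal space, follows at once.
\item[(b)] Each adjoined root vanishes near the exceptional points. Averaging over the fibers therefore leaves the germ there of a polynomial in the roots unchanged, and derivations lift without computation.
\item[(c)] At a point of strong regularity, a function vanishing at the point splits into small pieces supported in annuli, and the same roots factor these pieces. This rules out unbounded derivations.
\end{enumerate}

Several ingredients are borrowed. Root extensions and their averaging operator are due to Cole; for extensions of higher degree see \cite{Dawson}. The use of high roots of cutoff functions to produce bounded relative units comes from Feinstein \cite{F1} and Feinstein and Heath \cite[Lemma~4.3]{FH}. Preserving a set by adjoining roots only to functions that vanish on it, and passing to locally constant functions to gain strong regularity, are devices of Feinstein \cite{F1}, who also constructed a strongly regular algebra with a two-point part \cite{F2}. Like the proofs of Theorems~1.3--1.5 in \cite{GI}, ours start from the normal algebras of McKissick \cite{McK} and O'Farrell \cite{OF}. We construct these too, so that only textbook facts are quoted.

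Section~\ref{prelim} fixes terminology, Section~\ref{cheese} supplies the starting algebra, and Section~\ref{ext} describes the extension. Theorems~\ref{d1} and~\ref{d2} are proved in Section~\ref{d}, and Theorems~\ref{p1} and~\ref{p2} in Section~\ref{p}.

\section{Preliminaries}\label{prelim}

Let $A$ be a uniform algebra on a compact metrizable space $X$, with supremum norm $\|\cdot\|$, and let $x\in X$. ``Near'' will mean ``on a neighborhood of''. We write $M_x$ for the ideal of functions in $A$ that vanish at $x$, and $J_x$ for the ideal of those that vanish near $x$.

We call $A$ \emph{normal} if, for any disjoint closed sets $E,F\subset X$, some member of $A$ is $0$ on $E$ and $1$ on $F$. It is \emph{strongly regular at} $x$ if $\ol{J_x}=M_x$, and \emph{strongly regular} if this holds for all $x$. A \emph{cutoff} for $x$ and a neighborhood $U$ of $x$ is a function $u\in A$ that is $1$ near $x$ and $0$ off $U$. We say that $A$ has \emph{bounded relative units} at $x$ if there is a constant $C$ such that every neighborhood of $x$ admits a cutoff of norm at most $C$. (The usual definition is phrased in terms of $1-u$.) The point $x$ is a \emph{peak point} if some $f\in A$ has $f(x)=1$ and $|f|<1$ elsewhere.

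Characters $\phi$ and $\psi$ belong to the same \emph{Gleason part} when $\|\phi-\psi\|<2$ in $A^*$, and a part is \emph{trivial} when it is a single point. A \emph{point derivation} at $\phi$ is a linear functional $d$ with $d(fg)=d(f)\phi(g)+\phi(f)d(g)$. A \emph{point derivation of infinite order} at $x$ is a sequence $(d^{(k)})_{k\geq0}$ of linear functionals, with $d^{(0)}f=f(x)$, for which
\[
f\longmapsto \sum_{k\geq 0} (d^{(k)}f)\,w^k
\]
is a homomorphism into the formal power series ring $\C[[w]]$. It is \emph{bounded} if every $d^{(k)}$ is bounded, and \emph{nondegenerate} if the point derivation $d^{(1)}$ is nonzero.

For compact $K\subset\C$, the uniform closure on $K$ of the rational functions with poles off $K$ is denoted by $R(K)$. Besides the theorems of Cauchy and Runge we use three standard facts.
\begin{enumerate}
\item[(F1)] The maximal ideal space of $R(K)$ is $K$ \cite[Theorem~24.5]{S}.
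\item[(F2)] The maximal ideal space of a normal uniform algebra on $X$ is $X$ \cite[Theorem~27.3]{S}.
\item[(F3)] A peak point is a trivial Gleason part, and every point derivation at a peak point is zero \cite[Sections~1--6 and~2--6]{B}.
\end{enumerate}

The next two lemmas are known (for the second see \cite[Proposition~1.5]{F1}).

\begin{lemma}\label{normal}
If $A$ contains a cutoff for every point and every neighborhood of that point, then $A$ is normal.
\end{lemma}

\begin{proof}
Given disjoint closed sets $E$ and $F$, compactness provides cutoffs $u_1,\dots,u_k$ that vanish on $E$ and such that at each point of $F$ one of them is $1$. Take $1-\prod(1-u_j)$.
\end{proof}

\begin{lemma}\label{bru}
If $A$ has bounded relative units at $x$, then $A$ is strongly regular at $x$, and $x$ is a peak point.
\end{lemma}

\begin{proof}
Let $C$ be the bound. If $f\in M_x$ and $u$ is a cutoff for $U$ with $\|u\|\leq C$, then $f(1-u)\in J_x$ is within $C\sup_U|f|$ of $f$. This gives strong regularity.

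Next choose neighborhoods $U_0\supset U_1\supset\cdots$ with intersection $\{x\}$ and cutoffs $u_m$ with $\|u_m\|\leq C$, $u_m=0$ off $U_m$, and $u_m=1$ on $U_{m+1}$. Take $0<q<1$ with $C(1-q)<1$, and set $f=(1-q)\sum_{m\geq0} q^mu_m$. Then $f(x)=1$, $f=0$ off $U_0$, and $|f|\leq 1-q^m+C(1-q)q^m<1$ on $U_m\sm U_{m+1}$.
\end{proof}

\section{The starting algebra}\label{cheese}

The results of this section are essentially those of McKissick \cite{McK} and O'Farrell \cite{OF}, and a reader who grants Proposition~\ref{K} can go on to Section~\ref{ext}. The first lemma is McKissick's. We use the infinite product from K\"orner's proof \cite{Ko}, but do not need explicit exponents.

\begin{lemma}\label{McK}
Let $c\in\C$ and $r,\vep>0$. There are countably many open discs, with centers in $\{r/2\leq|z-c|\leq r\}$ and radii summing to less than $\vep$, and rational functions with poles in these discs that converge uniformly off the discs to a function $f$ with $f=0$ for $|z-c|\geq r$ and $f\neq0$ for $|z-c|\leq r/2$.
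\end{lemma}

\begin{proof}
We may take $c=0$ and $r=1$. Choose numbers $\frac12=\sigma_0<\rho_1<\sigma_1<\rho_2<\cdots$ tending to $1$, and $0<\delta_n<\frac12$ with $\sum2\delta_n<\vep$. Put $\eta_n=2^{-n}\delta_1\cdots\delta_{n+1}$ and
\[
g_n(z)=\frac{1}{1-(z/\rho_n)^{k_n}},
\]
where $k_n$ is so large that $|g_n-1|\leq\eta_n$ for $|z|\leq\sigma_{n-1}$ and $|g_n|\leq\eta_n$ for $|z|\geq\sigma_n$. Remove the open disc of radius $2\delta_n/k_n$ about each of the $k_n$ poles of $g_n$. Every branch of $w^{1/k_n}$ has derivative bounded by $2/k_n$ on $|w-1|\leq\frac12$, so these discs cover the set where $|(z/\rho_n)^{k_n}-1|<\delta_n$. Hence $|g_n|\leq1/\delta_n$ off them.

Let $f_n=g_1\cdots g_n$, and let $z$ lie outside all the removed discs. If $|z|\leq\sigma_n$, then
\[
|f_{n+1}-f_n|=|f_n|\,|g_{n+1}-1|\leq\frac{\eta_{n+1}}{\delta_1\cdots\delta_n}\leq2^{-n}.
\]
If $|z|\geq\sigma_n$, then $|f_n|\leq\eta_n/(\delta_1\cdots\delta_{n-1})\leq2^{-n}\delta_{n+1}$, and so $|f_{n+1}-f_n|\leq|f_n|\cdot2/\delta_{n+1}\leq2^{1-n}$. Thus $f_n$ converges uniformly, and the limit is $0$ for $|z|\geq1$. For $|z|\leq\frac12$ the limit is nonzero, because $\sum|g_n-1|\leq\sum\eta_n<1$.
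\end{proof}

\begin{proposition}\label{K}
Every nonempty finite set $P\subset\{|z|\leq\frac14\}$ lies in a compact set $K\subset\C$ with the following properties.
\begin{enumerate}
\item[(i)] $R(K)$ is normal.
\item[(ii)] For $p\in P$ and $k\geq0$, the map $f\mapsto f^{(k)}(p)$ on rational functions extends to a bounded functional on $R(K)$.
\item[(iii)] $P$ lies in one Gleason part for $R(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the annuli $L_m=\{r_m/2\leq|z-c_m|\leq r_m\}$, $m\geq1$, that miss $P$ and have rational radius $r_m$ and center $c_m\in\mathbb{Q}+i\mathbb{Q}$. Choose $0<b_m<1$ with $\dist(P,L_m)\geq2b_m$, and apply Lemma~\ref{McK} with $c_m$, $r_m$, and $\vep=2^{-m}b_m^{m+1}$. The resulting discs are at distance at least $b_m$ from $P$. Enumerate the discs obtained for all $m$ as $D_1,D_2,\dots$, and let $K=\{|z|\leq1\}\sm\bigcup D_j$. Then $P\subset K$, and
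\[
C_k:=\sum_j\frac{\operatorname{radius}(D_j)}{\dist(P,D_j)^{k+1}}\leq\sum_m2^{-m}b_m^{m-k}.
\]
So every $C_k$ is finite, and $C_1\leq1$.

Each $y\in K$, whether in $P$ or not, satisfies $|y-c_m|<r_m/2$ for indices $m$ with $r_m$ arbitrarily small. Hence $R(K)$ contains functions that are nonzero at $y$ and have arbitrarily small support. If $E,F\subset K$ are disjoint and closed, the ideal of functions vanishing on $E$ and the ideal of functions vanishing on $F$ therefore have no common zero. By (F1) their sum contains $1$, which gives (i).

Let $f$ be rational with poles off $K$, and put $K_l=\{|z|\leq1\}\sm(D_1\cup\dots\cup D_l)$. For large $l$ there are no poles on $K_l$, and $\sup_{K_l}|f|\to\|f\|$ by compactness. Apply Cauchy's formula on $K_l$, which is bounded by finitely many circular arcs, and let $l\to\infty$. For $p,q\in P$ this yields
\begin{align*}
|f^{(k)}(p)|&\leq k!\,\bigl((4/3)^{k+1}+C_k\bigr)\|f\|,\\
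|f(p)-f(q)|&\leq|p-q|\bigl((4/3)^2+C_1\bigr)\|f\|\leq\tfrac{25}{18}\|f\|.
\end{align*}
These inequalities give (ii) and (iii).
\end{proof}

\section{A single root extension}\label{ext}

Let $A$ be a normal uniform algebra on a compact metrizable space $Y$, and let $P\subset Y$ be finite. Fix a countable base for $Y$ that is closed under finite unions. For each pair $V,W$ from the base with $\ol V\subset W$ and $\ol W\cap P=\emptyset$, choose a function in $A$ that is $1$ on $\ol V$ and $0$ off $W$. List these functions as $e_1,e_2,\dots$. Each vanishes near $P$, and they have the following property.
\begin{enumerate}
\item[$(*)$] If $L\subset Y\sm P$ is compact and $U\supset L$ is open, then some $e_i$ is $1$ near $L$ and $0$ off $U$.
\end{enumerate}
Choose positive integers $N_i$ with $\|e_i\|\leq2^{N_i}$, and set
\[
X=\bigl\{(y,t)\in Y\times\C^{\N}:\ t_i^{N_i}=e_i(y)\text{ for all }i\bigr\}.
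\]
On $X$ we have $|t_i|\leq2$, so $X$ is compact and metrizable. The projection $\pi:X\to Y$ is onto, and we use it to regard $A$ as an algebra of functions on $X$. Let $B_0$ be the algebra generated by $A$ and the coordinates $t_i$. Its closure $B$ is a uniform algebra on $X$, which we call the \emph{extension of} $(A,P)$.

By compactness, any open set containing the fiber $\pi^{-1}(y)$ contains $\pi^{-1}(V)$ for some neighborhood $V$ of $y$. The fiber over $p\in P$ is the single point $(p,0)$, which we again call $p$. Thus $P\subset X$, and the sets $\pi^{-1}(V)$ include a neighborhood base at each point of $P$.

\begin{lemma}\label{T}
There is a linear map $T:B\to A$ of norm $1$ that fixes $A$, satisfies $(Tf)(p)=f(p)$ for $p\in P$, and is such that every $f\in B_0$ agrees with $Tf$ near $P$.
\end{lemma}

\begin{proof}
The compact group $\prod_i\{\omega:\omega^{N_i}=1\}$ acts on $X$ by multiplying the coordinates $t_i$, and its orbits are the fibers of $\pi$. Let $Tf$ be the average of $f$ with respect to Haar measure, viewed as a function on $Y$. Then $|Tf|\leq\|f\|$, $T$ fixes $A$, and $(Tf)(p)=f(p)$. For $a\in A$, the monomial $a\prod t_i^{m_i}$ averages to $a\prod e_i^{m_i/N_i}$ if each $N_i$ divides $m_i$, and to $0$ otherwise. Hence $T(B_0)\subset A$, and so $T(B)\subset A$.

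A function $f\in B_0$ involves only finitely many $t_i$, and these all vanish over some neighborhood of $P$. There $f$ is constant on fibers, and so equals $Tf$.
\end{proof}

\begin{lemma}\label{key}
The algebra $B$ has bounded relative units at each point of $X\sm P$, and $B$ is normal.
\end{lemma}

\begin{proof}
Let $x=(y,\tau)\in X\sm P$. Any neighborhood $U$ of $x$ contains a set of the form
\[
\{(y',t)\in X:\ y'\in V,\ |t_i-\tau_i|\leq\delta\text{ for }i\leq k\},
\]
with $V$ an open neighborhood of $y$. Shrink $\delta$ so that, for each $i\leq k$, the closed discs of radius $\delta$ about the distinct $N_i$th roots of $e_i(y)$ are disjoint, and let $Z_i$ be their union. (If $e_i(y)=0$, there is just one disc.) Then shrink $V$ so that $t_i$ maps $\pi^{-1}(V)$ into $Z_i$ for each $i\leq k$. Let $\chi_i$ be the function on $Z_i$ that is $1$ on the disc centered at $\tau_i$ and $0$ on the others. By Runge's theorem, $\chi_i$ is a uniform limit of polynomials on $Z_i$.

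By $(*)$, some $e_j$ is $1$ near $y$ and $0$ off $V$. Then $|\tau_j|=1$, and $t_j$ vanishes off $\pi^{-1}(V)$. Define
\[
u=\tau_j^{-1}\,t_j\,\chi_1(t_1)\cdots\chi_k(t_k)\quad\text{on }\pi^{-1}(V),\qquad u=0\quad\text{elsewhere}.
\]
Replacing the $\chi_i$ by approximating polynomials shows that $u\in B$. Clearly $\|u\|\leq2$ and $u=0$ off $U$. Near $x$, each $\chi_i(t_i)$ equals $1$, and $t_j$ is a continuous $N_j$th root of $1$, hence equal to $\tau_j$. So $u=1$ near $x$, and the first assertion is proved.

At points of $P$, cutoffs are supplied by $A$. Hence $B$ is normal by Lemma~\ref{normal}.
\end{proof}

Together with (F2), Lemma~\ref{bru}, and (F3), this shows:
\begin{enumerate}
\item[$(**)$] The maximal ideal space of $B$ is $X$. Each point of $X\sm P$ is a point of strong regularity, is a trivial Gleason part, and carries no nonzero point derivation.
\end{enumerate}

\section{A bounded point derivation with all parts trivial}\label{d}

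\begin{proof}[Proof of Theorems~\ref{d1} and~\ref{d2}]
Take $P=\{0\}$, let $K$ be as in Proposition~\ref{K}, and let $B$ be the extension of $(R(K),P)$. By Lemma~\ref{key}, $B$ is normal and has bounded relative units off $P$.

By Proposition~\ref{K}(ii), taking the Taylor series at $0$ extends to a homomorphism $\theta:R(K)\to\C[[w]]$ whose coefficients are bounded functionals. This homomorphism annihilates every $f$ that vanishes near $0$. Indeed, by normality $f=ef$ for some $e\in R(K)$ with $e(0)=0$. Then $\theta(f)(1-\theta(e))=0$, and $1-\theta(e)$ is invertible.

For $f,g\in B_0$, both $T(fg)$ and $(Tf)(Tg)$ agree with $fg$ near $P$, by Lemma~\ref{T}. So $\theta\circ T$ is multiplicative on $B_0$, and hence on $B$, since its coefficients are bounded. The constant coefficient is evaluation at $0$, and $\theta(Tz)=w$. Thus the coefficients of $\theta\circ T$ form a nondegenerate bounded point derivation of infinite order at $0$. This proves Theorem~\ref{d2}.

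By $(**)$, every character other than $0$ is a Gleason part by itself, and so the same is true of $0$. This proves Theorem~\ref{d1}.
\end{proof}

\begin{remark}
For Theorem~\ref{d1} alone, Section~\ref{cheese} can be traded for a recursion. The following argument, not used elsewhere, amounts to adjoining the square roots of \cite{GI} one at a time, in coordinates.

Let $I$ be the ideal of polynomials $f$ in $z_0,z_1,\dots$ with $f(0)=(\partial f/\partial z_0)(0)=0$. List its members with coefficients in $\mathbb{Q}+i\mathbb{Q}$, allowing repetitions, as $h_1,h_2,\dots$, where $h_n$ involves only $z_0,\dots,z_{n-1}$. The set
\[
X=\{z:\ |z_0|\leq1,\ z_n^2=h_n(z)\text{ for all }n\geq1\}
\]
is compact and metrizable and contains $0$. Let $B$ be the uniform closure of the polynomials on $X$.

A polynomial in $z_0,\dots,z_n$, $n\geq1$, can be written as $f=a+bz_n+c(z_n^2-h_n)$ with $a$ and $b$ polynomials in $z_0,\dots,z_{n-1}$. Then $f-a\in I$, and $\|a\|\leq\|f\|$ because both signs of $z_n$ occur on $X$. Descending to $n=0$ and using Cauchy's estimate gives $|(\partial f/\partial z_0)(0)|\leq\|f\|$. So $B$ has a nonzero bounded point derivation.

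Let $\phi\neq\psi$ be characters, with $\phi$ not evaluation at $0$. Let $s$ be the supremum of $\limsup|\phi(f_k)|$ over all sequences in $I$ with $\|f_k\|\leq1$ and $\psi(f_k)\to0$. There are polynomials $g,h$ with $g(0)=\psi(h)=0$ and $\phi(gh)\neq0$, and $g^2h\in I$; so $s>0$. Each $f_k$ can be approximated by some $h_n=z_n^2$ of norm at most $1$, and $z_n\in I$; so $\sqrt s\leq s$. Hence $s=1$, and by the standard criterion \cite[Lemma~2.6.1]{B}, $\phi$ and $\psi$ lie in different parts.
\end{remark}

\section{A nontrivial part with all point derivations zero}\label{p}

The next lemma takes the place of transfinite induction.

\begin{lemma}\label{factor}
Let $B$ be the extension of $(A,P)$, and suppose that $B$ is strongly regular at $p\in P$. Then every $f\in M_p$ is a sum of four products of two elements of $M_p$. In particular, every point derivation at $p$ is zero.
\end{lemma}

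\begin{proof}
Fix a metric on $Y$, and let $\rho$ denote distance to $p$, regarded as a function on both $Y$ and $X$. Given $a,\vep>0$, there is an $r\in B$ with $\|r\|<\vep$ that equals $f$ near $p$ and vanishes where $\rho\geq a$. To see this, first choose a cutoff $u$ for $p$ and $\{\rho<a\}$, then choose $g\in J_p$ with $\|f-g\|<\vep/\|u\|$, and take $r=u(f-g)$.

Start with $a_0>a_1>0$ such that $\rho>a_0$ on $P\sm\{p\}$. By induction we obtain $a_1>a_2>\cdots>0$ and $r_1,r_2,\ldots\in B$ with
\[
\|r_n\|\leq4^{-n},\qquad r_n=0\ \text{ where }\rho\geq a_n,\qquad r_n=f\ \text{ where }\rho\leq a_{n+1}.
\]
Since $f-r_1\in J_p$, normality gives $f-r_1=(f-r_1)v$ for some $v\in M_p$. It remains to write $r_1$ as a sum of three products.

We have $r_1=\sum_{n\geq1} q_n$, where $q_n=r_n-r_{n+1}$ has norm at most $2\cdot4^{-n}$ and vanishes off $\{a_{n+2}\leq\rho\leq a_n\}$. By $(*)$ there is an index $i=i(n)$ such that $e_i=1$ on this annulus and $e_i=0$ off $\{a_{n+3}<\rho<a_{n-1}\}$. Put
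\[
g_n=t_i,\qquad h_n=t_i^{N_i-1}q_n.
\]
Both functions lie in $M_p$, and $\|g_n\|\leq2$. Because $t_i^{N_i}=1$ wherever $q_n\neq0$, we have $g_nh_n=q_n$ and $\|h_n\|=\|q_n\|$. Comparing supports shows that $g_mh_n=0$ when $|m-n|\geq3$. Therefore
\[
r_1=\sum_{j=0}^{2}\Biggl(\,\sum_{n\equiv j\ (\mathrm{mod}\ 3)}2^{-n}g_n\Biggr)\Biggl(\,\sum_{n\equiv j\ (\mathrm{mod}\ 3)}2^{n}h_n\Biggr),
\]
and all six series converge absolutely in $M_p$.

Finally, a point derivation at $p$ annihilates the constants and every product of two elements of $M_p$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{p1} and~\ref{p2}]
Let $P$ consist of $n$ points in $\{|z|\leq\frac14\}$, and let $K$ be as in Proposition~\ref{K}. Let $A_0$ be the algebra of functions in $R(K)$ that are constant near each point of $P$, and let $A$ be its closure. Two disjoint closed subsets of $K$ can be enlarged to disjoint closed sets whose interiors in $K$ together cover $P$. A function in $R(K)$ that is $0$ on one enlarged set and $1$ on the other lies in $A_0$. Hence $A$ is a normal uniform algebra on $K$. Let $B$ be the extension of $(A,P)$. It has bounded relative units off $P$ by Lemma~\ref{key}.

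Let $p\in P$. The algebra generated by $A_0$ and the $t_i$ is dense in $B$, and each of its members $g$ satisfies $g-g(p)\in J_p$. So $B$ is strongly regular at $p$, and by Lemma~\ref{factor} it has no nonzero point derivation at $p$. In view of $(**)$, $B$ is strongly regular and has no nonzero point derivation at all.

By Proposition~\ref{K}(iii), for $p,q\in P$ there is a constant $c<2$ with $|g(p)-g(q)|\leq c\|g\|$ for all $g\in R(K)$. By Lemma~\ref{T},
\[
|f(p)-f(q)|=|(Tf)(p)-(Tf)(q)|\leq c\|f\|\qquad(f\in B).
\]
Thus $P$ lies in one Gleason part for $B$, and by $(**)$ that part contains no other point. This proves Theorem~\ref{p2}, and with it Theorem~\ref{p1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Browder, \emph{Introduction to Function Algebras}, Benjamin, New York, 1969.

\bibitem{Cole} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. dissertation, Yale University, 1968.

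\bibitem{Dawson} T. W. Dawson, \emph{A survey of algebraic extensions of commutative, unital normed algebras}, arXiv:math/0209009.

\bibitem{F1} J. F. Feinstein, \emph{A non-trivial, strongly regular uniform algebra}, J. London Math. Soc. (2) \textbf{45} (1992), 288--300.

\bibitem{F2} J. F. Feinstein, \emph{Regularity conditions for Banach function algebras}, in Function Spaces (Edwardsville, IL, 1994), Lecture Notes in Pure and Appl. Math. \textbf{172}, Dekker, New York, 1995, 117--122.

\bibitem{FH} J. F. Feinstein and M. J. Heath, \emph{Regularity and amenability conditions for uniform algebras}, in Function Spaces, Contemp. Math. \textbf{435}, Amer. Math. Soc., 2007; arXiv:1412.7708.

\bibitem{GI} S. N. Ghosh and A. J. Izzo, \emph{One-point Gleason parts and point derivations in uniform algebras}, Studia Math. \textbf{270} (2023), 323--337. Theorem numbers refer to arXiv:2207.11587.

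\bibitem{Izzo} A. J. Izzo, \emph{A normal uniform algebra that fails to be strongly regular at a peak point}, Pacific J. Math. \textbf{331} (2024), no.~1; arXiv:2308.13951.

\bibitem{Ko} T. W. K\"orner, \emph{A cheaper Swiss cheese}, Studia Math. \textbf{83} (1986), 33--36.

\bibitem{McK} R. McKissick, \emph{A nontrivial normal sup norm algebra}, Bull. Amer. Math. Soc. \textbf{69} (1963), 391--395.

\bibitem{OF} A. G. O'Farrell, \emph{A regular uniform algebra with a continuous point derivation of infinite order}, Bull. London Math. Soc. \textbf{11} (1979), 41--44.

\bibitem{Sidney} S. J. Sidney, \emph{Properties of the sequence of closed powers of a maximal ideal in a sup-norm algebra}, Trans. Amer. Math. Soc. \textbf{131} (1968), 128--148.

\bibitem{S} E. L. Stout, \emph{The Theory of Uniform Algebras}, Bogden \& Quigley, New York, 1971.

\bibitem{W} J. Wermer, \emph{Bounded point derivations on certain Banach algebras}, J. Funct. Anal. \textbf{1} (1967), 28--36.

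\end{thebibliography}

\end{document}
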